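\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theo}{Theorem}[section]
\newtheorem{remark}[theo]{Remark}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cA{\mathcal A}
\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}

\title[Stripes and the critical coupling in biomembranes]{Optimality of stripes and the critical coupling in a model for pattern formation in biomembranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a diffuse interface model for membranes whose composition is coupled to their curvature, in arbitrary space dimension. For even double-well potentials and thin interfaces we prove that the optimal energy density is the one-dimensional one, and that, when negative, it is attained only by periodic stripes. An example shows that the restriction to thin interfaces cannot be dropped. We also replace the gap in the scaling law of Ginster, Pe\v{s}i\'c and Zwicknagl by a single critical coupling, for all parameters. For thin interfaces we compute this coupling asymptotically and give a scaling law that holds uniformly across it. The main tool is a calibration depending on the order parameter and on the slope of the membrane.
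\end{abstract}

\maketitle

\section{Introduction}
Domains in lipid membranes may be stabilized by an interaction between composition and shape. A model for this mechanism, proposed in \cite{KSA}, is the functional
\begin{equation}\label{eq:F}
\cF(u,h):=\int_{\Pi^d}\Big(W(u)+\frac b2|\nabla u|^2+\frac\sigma2|\nabla h|^2+\frac\kappa2|\Delta h|^2+\Lambda u\,\Delta h\Big)\,dx
\end{equation}
on the torus $\Pi^d=\R^d/\Z^d$. Here $u\in[-1,1]$ describes the composition, $h$ is the height of the membrane, and $W$ is a double-well potential. The positive parameters $b,\sigma,\kappa,\Lambda$ measure line tension, surface tension, bending rigidity and coupling strength. The physical dimension is $d=2$.

For weak coupling, $\Gamma$-limits of perimeter type were derived in \cite{FHLZ,GHPZ}. Our starting point is the scaling law of Ginster, Pe\v{s}i\'c and Zwicknagl \cite[Theorem 1.3]{GPZ}. Set
\[
\Theta:=\max\{b\sigma,\ b\kappa,\ (b\sigma\kappa)^{1/2},\ b^{1/2}\kappa\}.
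\]
They prove, for $d=1$ and under Assumption \ref{ass:W} below, that there are constants $C\ge c>0$ with
\begin{equation}\label{eq:GPZ}
\min\cF\sim\min\{1,b^{1/2}\}\ \text{ if }\Lambda^2\le c\,\Theta,\qquad
-\min\cF\sim\frac{\Lambda^2}{\kappa}\ \text{ if }\Lambda^2\ge C\,\Theta .
\end{equation}
The intermediate range, the critical values of the parameters and the case $d\ge2$ are left open there. For a sharp interface version of \eqref{eq:F}, the critical value was found in \cite{BKM}.

A scaling law does not identify the optimal pattern. For related one-dimensional energies, minimizers are known to be periodic \cite{Mu,GLL}. In higher dimensions, stripes were shown to be optimal for certain power-law interactions near their critical strength, see \cite{DKR} for an anisotropic diffuse energy and \cite{DR} for an isotropic sharp interface energy. The closest result is due to Reggiani \cite{Re}. He proves optimality of stripes for the sharp interface Ohta--Kawasaki and Yukawa energies in dimensions $2\le d\le7$, whenever the optimal stripe width is finite. His proof compares kernels in Fourier space and uses that $u$ takes only two values.

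In this article we prove optimality of stripes for the diffuse functional \eqref{eq:F} in every dimension, by a different method, and we close the gap in \eqref{eq:GPZ}. As a by-product, the screened periodic lower bound of \cite{Re} extends to all dimensions (Remark \ref{rem:sharp}).

The results are stated in Section \ref{sec:main}. Section \ref{sec:prelim} contains a rescaling and an interpolation inequality. We construct the calibration in Section \ref{sec:cal}, prove the scaling laws in Section \ref{sec:scaling}, and give the counterexample in Section \ref{sec:counter}.

\medskip
\textbf{Notation.} The admissible class is
\[
\cA:=\Big\{(u,h)\in W^{1,2}(\Pi^d;[-1,1])\times W^{2,2}(\Pi^d):\ \int_{\Pi^d} u=\int_{\Pi^d} h=0\Big\}.
\]
Minimizers exist by the direct method. We denote by $e_d$ the infimum of the mean value of the integrand in \eqref{eq:F} over all $L>0$ and all $L\Z^d$-periodic pairs with $|u|\le1$, without volume constraint. Thus $e_d\le\min_\cA\cF$ and $e_d\le e_1\le0$. The constants $c,C$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $W$. In particular they do not depend on $d$. We set $c_0:=\int_{-1}^1\sqrt{2W}$ and use throughout the hypotheses of \cite{GPZ}.

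\begin{assumption}\label{ass:W}
The potential $W:[-1,1]\to[0,\infty)$ is continuous, $W(\pm1)=0$, and $W(s)\ge c_W(1-|s|)^2$ for some $c_W>0$.
\end{assumption}

\subsection{Overview and main results}\label{sec:main}
The central result identifies the optimal pattern.

\begin{theo}\label{th:stripes}
Let $W$ be even. There is $c>0$ such that, if
\begin{equation}\label{eq:thin}
b\sigma\le c\,(\kappa+\Lambda^2),
\end{equation}
then $e_d=e_1$ for all $d\in\N$. If moreover $e_1<0$, there is a periodic pair $(u_*,h_*)$ on $\R$, independent of $d$ and with minimal period $\ell$, with the following properties.
\begin{enumerate}
\item Every $(u,h)\in\cA$ satisfies $\cF(u,h)\ge e_1$. Equality holds if and only if $(u,h)(x)=(u_*,h_*)(x\cdot\nu+x_0)$ for some $x_0\in\R$ and some unit vector $\nu\in\ell\Z^d$.
\item If $\ell\le1$, then $e_1\le\min_\cA\cF\le\ell\lfloor1/\ell\rfloor\, e_1$.
\end{enumerate}
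\end{theo}

The profile, its period and $e_1$ are given by \eqref{eq:profile} and \eqref{eq:period}. Condition \eqref{eq:thin} says that the interface thickness $(b/(1+\Lambda^2/\kappa))^{1/2}$ is small compared with the screening length $(\kappa/\sigma)^{1/2}$. After enlarging $C$, it covers the whole second regime of \eqref{eq:GPZ}. If $b\sigma\le c\kappa$, it covers every $\Lambda$. Without \eqref{eq:thin}, the theorem is false.

\begin{proposition}\label{prop:counter}
There is an even $W$ satisfying Assumption \ref{ass:W} such that for $b\sigma=\kappa$ and $\Lambda^2=5\kappa$ we have $e_d<0=e_1$ for all $d\ge2$. For these parameters and small $b$, no minimizer of $\cF$ in $\cA$ is one-dimensional.
\end{proposition}

The next theorem closes the gap in \eqref{eq:GPZ}. It needs neither evenness nor \eqref{eq:thin}.

\begin{theo}\label{th:threshold}
For all $d\in\N$ and $b,\sigma,\kappa>0$ there is exactly one $\Lambda_c>0$ at which $\min_\cA\cF=0$, and $\Lambda_c^2\sim\Theta$. Let $\eta\in(0,1)$. If $\Lambda^2\le(1-\eta)\Lambda_c^2$, then
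\[
c\,\eta\min\{1,b^{1/2}\}\le\min_\cA\cF\le C\min\{1,b^{1/2}\}.
\]
If $\Lambda^2\ge(1+\eta)\Lambda_c^2$, then, with $c_\eta>0$ depending only on $\eta$, $W$ and $d$,
\[
-\frac{\Lambda^2}{2\kappa}\le\min_\cA\cF\le-c_\eta\frac{\Lambda^2}{\kappa}.
\]
\end{theo}

For thin interfaces we obtain the exact dependence on the distance to $\Lambda_c$. A new, logarithmic regime appears.

\begin{theo}\label{th:window}
Let $W$ be even. There is $c>0$ such that for all $d\in\N$, $b\le1$, $b\sigma\le c\kappa$ and $\Lambda^2=(1+\eta)\Lambda_c^2$,
\begin{align*}
\min_\cA\cF&\sim|\eta|\,b^{1/2}&&\text{if }-1<\eta<0,\\
-\min_\cA\cF&\sim\eta\,b^{1/2}\Big(1+\frac{(\sigma/\kappa)^{1/2}}{\ln(2+1/\eta)}\Big)&&\text{if }\eta>0.
\end{align*}
If in addition $\sigma\ge\kappa$, then
\begin{equation}\label{eq:Lc}
\Lambda_c^2=c_0\,(b\sigma\kappa)^{1/2}\Big(1+O\big((b\sigma/\kappa)^{1/3}+e^{-c\sqrt{\sigma/\kappa}}\big)\Big).
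\end{equation}
\end{theo}

We do not describe the minimizers when $\ell\Z^d$ contains no unit vector. We also do not know whether \eqref{eq:thin} can be removed for particular potentials such as $(1-s^2)^2$.

Let us describe the proof of Theorem \ref{th:stripes}. Write $r=|\nabla h|$ and $n=\nabla h/r$. In one dimension, a sharp lower bound follows by adding a derivative $\dv(\Phi(r,u)n)$ to the integrand and completing squares. In higher dimensions this leaves a term which is linear in the mean curvature $\dv n$ of the level sets of $h$, and which has no sign. We compensate it by a second null Lagrangian, quadratic in $\nabla^2h$ and generated by a function $Y(r,u)$. Both functions are given by explicit formulas in terms of the one-dimensional profile. Lower bounds by null Lagrangians are classical, see \cite{Mo} for phase transitions and \cite{JK} for second order energies. What is specific to the present problem is the choice of $\Phi$ and $Y$.

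\section{Preliminaries}\label{sec:prelim}
We set
\[
L:=b^{-1/2},\qquad\tau:=b\sigma/\kappa,\qquad\lambda:=\Lambda\kappa^{-1/2},
\]
and replace $u$ and $h$ by $u(b^{1/2}\,\cdot)$ and $-\kappa^{1/2}b^{-1}h(b^{1/2}\,\cdot)$. Then $\cF$ becomes
\[
\cG(u,h):=\fint_{(0,L)^d}\Big(W(u)+\frac12|\nabla u|^2+\frac\tau2|\nabla h|^2+\frac12|\Delta h|^2-\lambda u\,\Delta h\Big)\,dx .
\]
We use these variables from now on, and write $e_d=e_d(\tau,\lambda)$ and $g(\lambda):=\min_\cA\cF$. For given $u$, the optimal $h$ solves $\Delta h-\tau h=\lambda u+\text{const}$, and
\begin{equation}\label{eq:reduced}
\min_h\cG(u,h)=\cM(u)-\frac{\lambda^2}2\cN(u),
\end{equation}
where, in terms of the Fourier coefficients of $u$,
\[
\cM(u):=\fint\Big(W(u)+\frac12|\nabla u|^2\Big),\qquad
\cN(u):=\sum_{\xi\in\frac{2\pi}L\Z^d}\frac{|\xi|^2}{\tau+|\xi|^2}|\hat u_\xi|^2\le\fint u^2 .
\]
Hence $g$ and $e_d$ are concave, non-increasing and $\frac12$-Lipschitz as functions of $\lambda^2$, and both are at least $-\lambda^2/2$.

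The following inequality is a version of \cite[Proposition 1.5]{GPZ} with an explicit leading constant. For its sharp interface counterpart see \cite{BKM}.

\begin{proposition}\label{prop:interpol}
For all $\tau>0$ and all periodic $u\in W^{1,2}_{\rm loc}(\R^d;[-1,1])$,
\[
\cN(u)\le\Big(\big(2/(c_0\sqrt\tau)\big)^{1/2}+C\Big)^2\cM(u).
\]
\end{proposition}

\begin{proof}
Let $\chi(s):=-1+\frac2{c_0}\int_{-1}^s\sqrt{2W}$ and $v:=\chi(u)$. Then $|v|\le1$ and $\fint|\nabla v|\le\frac2{c_0}\cM(u)$. Since $|\chi(s)-s|\lesssim1-|s|$, we also have $\cN(u-v)\lesssim\cM(u)$.

The fundamental solution $\Gamma$ of $\tau-\Delta$ on $\R^d$ is radially decreasing, and its one-dimensional marginals equal $e^{-\sqrt\tau|t|}/(2\sqrt\tau)$. Thus $\|\partial_\nu\Gamma\|_{L^1}=\tau^{-1/2}$ for every unit vector $\nu$, and
\[
\cN(v)=\fint\nabla v\cdot\nabla(\Gamma*v)\le\tau^{-1/2}\fint|\nabla v|.
\]
The triangle inequality for $\cN^{1/2}$ concludes the proof.
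\end{proof}

\begin{corol}\label{cor:lc}
We have $g(0)\sim\min\{1,1/L\}$. The function $g$ has a unique zero $\lambda_c>0$. With $\tau_L:=\tau+4\pi^2/L^2$, it satisfies
\[
\lambda_c^2\ge\tau_L\qquad\text{and}\qquad\lambda_c^2\sim\tau_L+\tau_L^{1/2}\sim\Theta/\kappa .
\]
\end{corol}

\begin{proof}
If $u$ has mean zero, Proposition \ref{prop:interpol} with $4\pi^2/L^2$ in place of $\tau$ gives $\fint u^2\lesssim(1+L)\cM(u)$. As $1\lesssim s^2+W(s)$, we get $g(0)\gtrsim\min\{1,1/L\}$. For the converse take $u=0$, or two flat transition layers of unit width.

By \eqref{eq:GPZ}, one-dimensional test functions give $g(\lambda)<0$ for $\lambda^2\ge C\Theta/\kappa$. By concavity there is a unique zero, and $\lambda_c^2\lesssim\Theta/\kappa$. A minimizer at $\lambda_c$ satisfies $\lambda_c^2=2\cM/\cN$. The bounds $\cN\le2\cM/\tau_L$, $\cN\le1$ and Proposition \ref{prop:interpol} now give, respectively, $\lambda_c^2\ge\tau_L$, $\lambda_c^2\gtrsim\min\{1,1/L\}$ and $\lambda_c^2\gtrsim\min\{1,\sqrt\tau\}$.
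\end{proof}

\section{Calibration of stripes}\label{sec:cal}
In this section $W$ is even. We prescribe $\tau>0$ and a number $E>0$, and look for $\lambda$ with $e_d(\tau,\lambda)=-E$. For $r\ge0$ define
\[
f(r):=\int_0^r\sqrt{2E+\tau z^2}\,dz,\quad k:=rf'-f,\quad m:=\frac{\tau r^2}{(f')^2}<1,\quad y(r):=\int_0^r\frac k{f'} .
\]
The functions $m$ and $f''=\tau r/f'$ increase, $m/r^2$ and $f''/r$ decrease, and $f''\le\sqrt\tau$. Moreover
\[
\frac{y'(r)}r=\frac k{rf'}=1-\int_0^1\sqrt{1-(1-z^2)m}\,dz\in\Big[\frac m3,\frac m2\Big].
\]
Indeed, this expression is convex in $m$, has value $0$ and slope $\frac13$ at $m=0$, and has value $\frac12$ at $m=1$. It increases with $r$. Since $k'=mf'$ and $y''=m(1-y'/r)$, we find
\begin{equation}\label{eq:elem}
\frac{rf''}{f'}\in[0,1],\quad\frac{rk'}k\in[2,3],\quad\frac{ry'}y\in[2,4],\quad0\le y''\le m,\quad\frac{mr}3\le y'\le\frac{mr}2 .
\end{equation}

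\subsection{An integral identity}
Let $\Phi$ and $Y$ be functions of $(r,s)\in[0,\infty)\times[-1,1]$. Assume that $\Phi$ and $Y/r$ are finite sums of products $\varphi_1(s)\varphi_2(r)$, where $\varphi_1$ is Lipschitz and $C^1$ on $(-1,1)$, and $\varphi_2$ is bounded, Lipschitz and piecewise $C^1$ with $\varphi_2(0)=0$. We use left derivatives in $r$ and put $\Phi_s=Y_s=0$ for $s=\pm1$. Set $F:=\lambda s-\Phi_r$ and
\begin{align*}
Q_0&:=2W(s)+f'(r)^2-F^2-\Phi_s^2,\\
Q_1&:=\Phi-r\Phi_r-FY_r+\Phi_sY_s,\\
Q_2&:=2(rY_r-Y)-Y_r^2-Y_s^2 .
\end{align*}
For a periodic pair $(u,h)$, these functions are evaluated at $r=|\nabla h|$ and $s=u$. On $\{r>0\}$ we write
\[
n:=\frac{\nabla h}r,\quad T:=\mathrm{Id}-n\otimes n,\quad\gamma:=T\nabla^2h\,n,\quad B:=T\nabla^2h\,T,\quad H:=\frac{\tr B}r .
\]

\begin{proposition}\label{prop:identity}
For all periodic $(u,h)\in W^{1,2}_{\rm loc}\times W^{2,2}_{\rm loc}$ with $|u|\le1$ we have $2(\cG(u,h)+E)=\fint I$. Here $I:=2W(u)+|\nabla u|^2+2E$ on $\{r=0\}$, and on $\{r>0\}$
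\begin{equation}\label{eq:I}
\begin{split}
I:={}&Q_0+2Q_1H+Q_2H^2+(\Delta h-F-Y_rH)^2+(\partial_nu+\Phi_s-Y_sH)^2\\
&+\Big|T\nabla u+\frac{Y_s}r\gamma\Big|^2+\frac{2rY_r-Y_s^2}{r^2}|\gamma|^2+\frac{2Y}{r^2}|B|^2 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The fields $\Phi n$ and $V:=(Y/r)n$, extended by zero to $\{r=0\}$, are sums of products of bounded Lipschitz functions of $u$ and of $\nabla h$. So they belong to $W^{1,2}_{\rm loc}$. Therefore $\dv(\Phi n)$ and
\[
N:=\dv V\,\Delta h-\tr(\nabla V\,\nabla^2h)
\]
have mean zero. For $N$ this follows by integration by parts and density.

Almost everywhere on $\{r=0\}$, these two quantities and $\nabla^2h$ vanish. On $\{r>0\}$ the chain rule holds almost everywhere with our conventions, because $\nabla u$ and $\nabla r$ vanish almost everywhere on level sets of $u$ and $r$, respectively. Using $\nabla r=(\Delta h-rH)n+\gamma$ and $\nabla n=(\gamma\otimes n+B)/r$, we obtain
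\begin{align*}
\dv(\Phi n)&=\Phi_r\Delta h+\Phi_s\partial_nu+(\Phi-r\Phi_r)H,\\
N&=H(Y_r\Delta h+Y_s\partial_nu)-(rY_r-Y)H^2-\frac{Y_r}r|\gamma|^2-\frac{Y_s}r\gamma\cdot\nabla u-\frac Y{r^2}|B|^2 .
\end{align*}
Expanding the squares in \eqref{eq:I} shows that
\[
I=2W(u)+|\nabla u|^2+\tau r^2+2E+|\Delta h|^2-2\lambda u\Delta h+2\dv(\Phi n)-2N.\qedhere
\]
\end{proof}

\subsection{The one-dimensional profile}
We now assume
\begin{equation}\label{eq:eps}
\tau\le\eps^3(1+E)\qquad\text{with }0<\eps\le\eps_0,
\end{equation}
where $\eps_0$ is small depending only on $W$. Implicit constants do not depend on $\eps$. For $s\in[0,1]$ we write $v:=1-s$ and
\[
\rho_\lambda(s):=\big(2W(s)+\lambda^2(1-s^2)\big)^{1/2},\qquad S(\lambda):=\int_0^1\rho_\lambda\sim1+\lambda .
\]
Since $0\le\lambda S'\le S$, \eqref{eq:elem} shows that $\ln\big(k(r)/S(f'(r))\big)$ has derivative at least $1$ with respect to $\ln r$. Hence there is a unique $\bar r>0$ with $k(\bar r)=S(f'(\bar r))$. We put $\bar\lambda:=f'(\bar r)$.

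We parametrize half a transition layer by the value $s$ of $u$. The functions $R$, $D$ and $a$ below represent $|h'|$, $h''$ and $|u'|$.

\begin{proposition}\label{prop:profile}
There are $\lambda\sim\bar\lambda$, $r_0\sim\bar r$ and $R,w\in C([0,1])$ such that, with $D:=\lambda s-w$ and $a:=(2W+2\lambda\int_s^1D)^{1/2}$,
\begin{equation}\label{eq:profile}
\begin{gathered}
R(s)=r_0+\int_s^1\frac Da,\qquad w(s)=\tau\int_0^s\frac Ra,\\
D(1)=f'(r_0),\qquad k(r_0)=\int_0^1\Big(a-\frac{\tau R^2}a\Big).
\end{gathered}
\end{equation}
With $m_0:=m(r_0)$ and $\theta:=\lambda/(1+\lambda)$ we have
\begin{gather}
k(r_0)\sim m_0\lambda r_0\sim1+\lambda,\qquad m_0\theta^2\lesssim\eps,\qquad\int_0^s\frac1a\lesssim\frac{\eps r_0}\lambda\,s,\label{eq:sizes}\\
0\le w\lesssim\eps m_0\lambda s,\quad0\le R-r_0\lesssim\eps r_0,\quad a=(1+O(\eps))\rho_\lambda\gtrsim(1+\lambda)v.\label{eq:sizes2}
\end{gather}
Finally, $q:=f'(R)$ satisfies
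\begin{equation}\label{eq:first}
q^2-D^2=2\lambda\int_s^1D=a^2-2W .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar m:=m(\bar r)$ and $\bar\theta:=\bar\lambda/(1+\bar\lambda)$. By \eqref{eq:elem}, $\bar m\bar\lambda\bar r\sim k(\bar r)\sim1+\bar\lambda$. Since $2E\le\bar\lambda^2$, \eqref{eq:eps} yields
\[
\bar m^3=\tau(\bar m\bar\lambda\bar r)^2\bar\lambda^{-4}\lesssim\eps^3\bar\theta^{-4}.
\]
By Assumption \ref{ass:W}, $\rho_{\bar\lambda}\gtrsim(1+\bar\lambda)(v+\bar\theta\sqrt v)\ge(1+\bar\lambda)(\bar\theta v)^{2/3}$. Therefore
\begin{equation}\label{eq:layer}
\frac{\bar\lambda}{\bar r}\int_0^s\frac1{\rho_{\bar\lambda}}\lesssim\bar m\bar\theta^{4/3}s\lesssim\eps s .
\end{equation}

Consider the closed convex set of $(\lambda,R,w)\in\R\times C([0,1])^2$ with $\lambda/\bar\lambda,\ R/\bar r\in[\frac12,2]$ and $0\le w\le\sqrt\eps\,\bar\lambda$. For such a triple, $a^2=\rho_\lambda^2-2\lambda\int_s^1w=(1+O(\sqrt\eps))\rho_\lambda^2$. By \eqref{eq:layer} and $\tau\bar r^2=\bar m\bar\lambda^2$,
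\[
\int_0^1\frac{|D|}a\lesssim\eps\bar r,\qquad\tau\int_0^s\frac Ra\lesssim\eps\bar m\bar\lambda s,\qquad\tau\int_0^s\frac{R^2}a\lesssim\eps(1+\bar\lambda)s .
\]
Define $r_0$ by the last equation in \eqref{eq:profile}. Then $k(r_0)=(1+O(\sqrt\eps))S(\lambda)$ and $S(\lambda)/k(\bar r)\in[\frac12,2]$. By \eqref{eq:elem}, $r_0/\bar r$ and $f'(r_0)/\bar\lambda$ lie in $[\frac23,\frac32]$. Consequently
\[
(\lambda,R,w)\mapsto\Big(f'(r_0)+\tau\int_0^1\frac Ra,\ \ r_0+\int_s^1\frac Da,\ \ \tau\int_0^s\frac Ra\Big)
\]
maps the set into itself. As $1/a\lesssim1/\rho_{\bar\lambda}\in L^1$, the map is continuous and its image is equicontinuous. Schauder's theorem gives a fixed point, which solves \eqref{eq:profile}. The estimates above give \eqref{eq:sizes} and the bound on $w$. That bound implies $\lambda s/2\le D\le\lambda s$ and the rest of \eqref{eq:sizes2}.

Lastly, $R'=-D/a$ and $D'=\lambda-\tau R/a$ give $(q^2-D^2)'=-2\lambda D$. Since $q(1)=D(1)$, \eqref{eq:first} follows.
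\end{proof}

\subsection{Construction of the calibration}
For $s\in[0,1]$ define
\[
\psi:=\frac1{k(R)}\int_0^s\Big(a-\frac{\tau R^2}a\Big),\qquad t:=D-\psi q,\qquad\omega:=1-\frac1{y(R)}\int_s^1\frac{t\,y'(R)}a .
\]
Then $\psi(0)=t(0)=t(1)=0$ and $\psi(1)=\omega(1)=1$. We extend $\psi$ and $t$ as odd functions, and $\omega$ as an even function. With $r_1:=\frac{11}{10}r_0$ and $\hat r:=\min\{r,r_1\}$, we set
\begin{equation}\label{eq:cal}
\Phi(r,s):=(\lambda s-t(s))\,\hat r-\psi(s)f(\hat r),\qquad Y(r,s):=\omega(s)y(\hat r)+\mu\,(r-\hat r),
\end{equation}
where $\mu:=\Phi(r_1,1)/\lambda$.

\begin{proposition}\label{prop:cal}
The functions \eqref{eq:cal} are admissible in Proposition \ref{prop:identity}. For all $r>0$ and $|s|\le1$,
\[
Y>0,\qquad Q_2>0,\qquad Q_0\ge0,\qquad Q_1^2\le Q_0Q_2 .
\]
Moreover, $Q_0=0$ if and only if $r=R(|s|)$, or $|s|=1$ and $r\le r_1$.
\end{proposition}

\begin{proof}
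By symmetry we may take $s\in[0,1]$. We use \eqref{eq:elem}, \eqref{eq:sizes} and \eqref{eq:sizes2} throughout. In particular $q\sim\lambda$, $D\sim\lambda s$ and $m_0\lambda^2\lesssim\eps(1+\lambda)^2$.

\emph{Step 1: the coefficients.} We have $\int_0^sa\sim(1+\lambda)s$ and $\tau\int_0^sR^2/a\lesssim\eps(1+\lambda)s$, so $\psi\sim s$. Since $k'(R)=\tau R^2/q$,
\[
(1-\psi)k(R)=\int_s^1\Big(a-\frac{\tau R^2}a\Big(1-\frac Dq\Big)\Big).
\]
By \eqref{eq:first}, $0\le\tau R^2(1-D/q)\le q(q-D)\le a^2$. Hence
\[
0\le1-\psi\le\frac1{k(R)}\int_s^1a\lesssim v\Big(\max_{[s,1]}\sqrt W+\sqrt v\Big).
\]
Again by \eqref{eq:first}, $q-D\sim\lambda v$. From $t=(1-\psi)q-(q-D)$ we obtain a constant $v_0=v_0(W)>0$ such that
\begin{equation}\label{eq:t}
|t|\lesssim\lambda v,\qquad\text{and}\qquad t\le0\ \text{ if }v\le v_0 .
\end{equation}

For $s<1$, differentiation gives $\psi'k(R)=\beta a$, where $\beta$ is defined by
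\begin{equation}\label{eq:beta}
(1-\beta)a^2=\tau R^2(1-\psi D/q)\ge0 .
\end{equation}
By \eqref{eq:first}, the right-hand side equals $m(R)(a^2-2W+tD)$. Thus
\[
\beta a^2=A-m(R)\,tD,\qquad\text{where }A:=(1-m(R))a^2+2m(R)W .
\]
Always $A\ge2W$. If $\lambda\ge1$, then $m(R)\lesssim\eps$ and so $A\ge a^2/2$. In both cases $A\gtrsim(1+\lambda)^2v^2$. With \eqref{eq:t} we get $m(R)t^2+m(R)\,t_+D\lesssim\eps A$. It follows that
\begin{equation}\label{eq:A}
0\le\beta\le1,\qquad\min\{\beta a^2,\ A-m(R)t^2\}\gtrsim(1+\lambda)^2v^2 .
\end{equation}

Next, $|t|/a\lesssim\theta$ and $\theta/r_0\sim m_0\theta^2\lesssim\eps$. Differentiating $(\omega-1)y(R)$ gives
\begin{equation}\label{eq:omega'}
a\,\omega'y(R)=y'(R)\big(t+(\omega-1)D\big).
\end{equation}
Therefore $\omega'(0)=0$, $|\omega'|\lesssim\theta/r_0$, and
\begin{equation}\label{eq:omega}
|\omega-1|\lesssim\eps v,\qquad a|\omega'|\lesssim\frac{\lambda v}{r_0},\qquad(\omega')^2y(r_1)\lesssim m_0\theta^2\lesssim\eps .
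\end{equation}

\emph{Step 2: $Q_0$ for $r\le r_1$.} Put
\[
X:=\frac rR,\qquad p:=f'(r),\qquad G:=\frac{qr-f(r)}{k(R)} .
\]
We have $\Phi_r(R,s)=w$ and $\Phi(R,s)=wR+\psi k(R)$. Differentiating the last identity in $s$ gives $\Phi_s(R,s)=a$. Since $\Phi_s=(\lambda-t')r-\psi'f(r)$, the derivative $t'$ is bounded, like $\psi'$ and $\omega'$. This proves admissibility. It also shows that
\begin{equation}\label{eq:Phis}
\Phi_s=aX+\psi'\big(Xf(R)-f(r)\big)=a\big((1-\beta)X+\beta G\big).
\end{equation}
By Taylor's formula,
\[
1-G=(X-1)^2\frac{R^2}{k(R)}\int_0^1zf''\big(zR+(1-z)r\big)\,dz,\qquad k(R)=R^2\int_0^1zf''(zR)\,dz .
\]
As $f''$ increases, $1-G\ge(X-1)^2$. For $X\le1$ we have $G\ge0$. For $1\le X\le1.1$, the bounds $f''(r)\le Xf''(R)$ and $R^2f''(R)\le3k(R)$ give
\begin{equation}\label{eq:G}
1-G\le\tfrac32X(X-1)^2\le0.0165 .
\end{equation}
Hence $0\le G\le1$ and $1-G^2\ge(X-1)^2$ for all $r\le r_1$.

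By convexity, \eqref{eq:beta} and $\tau R^2(X^2-1)=p^2-q^2$,
\[
\Phi_s^2\le a^2\big((1-\beta)X^2+\beta G^2\big)=a^2+\Big(1-\frac{\psi D}q\Big)(p^2-q^2)-\beta a^2(1-G^2).
\]
We insert this, $F=D+\psi(p-q)$ and \eqref{eq:first} into the definition of $Q_0$, and find
\[
Q_0\ge\frac{\psi t}q(p-q)^2+\beta a^2(X-1)^2 .
\]
If $t\ge0$, we drop the first term. If $t<0$, we use $(p-q)^2\le\tau(r-R)^2=m(R)q^2(X-1)^2$ and $m(R)\psi tq+\beta a^2=A-m(R)t^2$. In both cases \eqref{eq:A} gives
\begin{equation}\label{eq:Q0}
Q_0\gtrsim(1+\lambda)^2v^2(X-1)^2 .
\end{equation}
For $r=R$ we have $Q_0=0$ by \eqref{eq:first}. For $s=1$ we have $F=f'(r)$ and $\Phi_s=0$, so $Q_0=Q_1=0$.

\emph{Step 3: $Q_1$ and $Q_2$ for $r\le r_1$.} Since $y\le ry'/2$ and $y'\le r/2$, \eqref{eq:omega} gives
\[
Q_2\ge ry'(r)\Big(\omega-\frac{\omega^2}2-C\eps\Big)\gtrsim m(r)r^2 .
\]
Furthermore,
\[
Q_1=(1-\omega)\psi\,k(r)-\omega t\,y'(r)+\omega'y(r)\Phi_s .
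\]
This vanishes at $r=0$. By \eqref{eq:omega'}, its value at $r=R$ is $y'(R)(1-\omega)(\psi q+t-D)=0$.

From \eqref{eq:Phis} and $|p-q|\le|p^2-q^2|/q\lesssim k(R)/r_0$ we get $|\Phi_s|+r_0|\Phi_{sr}|\lesssim a$. So \eqref{eq:t} and \eqref{eq:omega} give $|\partial_rQ_1|\lesssim\lambda v\,m(r)$. We integrate from $0$ if $X\le\frac12$, and from $R$ otherwise. This yields $|Q_1|\lesssim\lambda v\,m(r)\,r\,|X-1|$, and by \eqref{eq:Q0}
\[
Q_1^2/Q_2\lesssim m_0\lambda^2v^2(X-1)^2\lesssim\eps Q_0 .
\]

\emph{Step 4: $r>r_1$.} Here $F=\lambda s$, while
\[
F(r_1,s)-\lambda s=\psi\,(f'(r_1)-q)-w\ge(c-C\eps)m_0\lambda s\ge0 .
\]
Therefore $Q_0(r,s)>Q_0(r_1,s)\gtrsim(1+\lambda)^2v^2$.

Next, $\lambda\mu=w(1)r_1+k(r_0)G$, with $G$ evaluated at $(r_1,1)$. By \eqref{eq:G}, $0.98\le\mu/y'(r_0)\le1.01$. In particular $Y>0$. Also $2y(r_1)\le1.1^4r_0y'(r_0)$ and $y'(r_0)\le r_0/2$. Thus
\begin{align*}
Q_2&=2r_1\mu-2\omega y(r_1)-\mu^2-(\omega')^2y(r_1)^2\\
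&\ge r_0y'(r_0)\,(2.156-1.465-0.511-C\eps)\gtrsim m_0r_0^2 .
\end{align*}
Finally, $Q_1=\Phi(r_1,s)-s\Phi(r_1,1)+\omega'y(r_1)\Phi_s$. Since $|\Phi_s|\lesssim a\lesssim m_0\lambda r_0$ and $\Phi(r_1,1)\lesssim m_0\lambda r_0$, we have $|Q_1|\lesssim\lambda v\,m_0r_0$. Hence $Q_1^2/Q_2\lesssim m_0\lambda^2v^2\lesssim\eps Q_0$.
\end{proof}

\subsection{Optimality and rigidity}

\begin{proof}[Proof of Theorem \ref{th:stripes}]
\emph{Step 1: the lower bound.} Let $\tau$ and $E$ satisfy \eqref{eq:eps}, and let $\lambda$ be given by Proposition \ref{prop:profile}. By Proposition \ref{prop:cal}, $Q_0+2Q_1H+Q_2H^2\ge0$ and $2rY_r-Y_s^2\ge Q_2>0$. So $I\ge0$, and $\cG(u,h)\ge-E$ for all periodic pairs in all dimensions. Equality holds if and only if, almost everywhere,
\begin{equation}\label{eq:equality}
r>0,\quad\gamma=0,\quad B=0,\quad T\nabla u=0,\quad Q_0=0,\quad\Delta h=F,\quad\partial_nu=-\Phi_s .
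\end{equation}

\emph{Step 2: the stripes.} In the $(h',u)$-plane consider the closed curve
\[
\mathcal C:=\{|h'|=R(|u|),\ |u|<1\}\cup\{|h'|\le r_0,\ |u|=1\}.
\]
We traverse it according to
\begin{equation}\label{eq:motion}
u'=-\operatorname{sign}(h')\,a(|u|)\ \text{ if }|u|<1,\qquad h''=u\,f'(|h'|)\ \text{ if }|u|=1 .
\end{equation}
The motion cannot rest at a corner, since $h''\neq0$ there. It is therefore unique up to translation, and its minimal period is
\begin{equation}\label{eq:period}
P=4\int_0^{r_0}\frac{dr}{f'(r)}+4\int_0^1\frac{ds}{a(s)}<\infty .
\end{equation}
A shift by $P/2$ changes the signs of $h'$ and $u$. We thus obtain a periodic pair $(u_*,h_*)$ with mean zero. By \eqref{eq:profile}, $h_*''=\operatorname{sign}(u_*)D(|u_*|)=F$ where $|u_*|<1$. So the pair satisfies \eqref{eq:equality}, and $e_d(\tau,\lambda)=e_1(\tau,\lambda)=-E$. In the original variables the period is $\ell=b^{1/2}P$.

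If $P\le L$, take $\lfloor L/P\rfloor$ periods. At a point where $(h',u)=(0,1)$ and at a point where $(h',u)=(0,-1)$, insert two intervals of equal length on which $(u,h)$ is constant, so that the total length is $L$. They carry no energy. This gives assertion (2).

\emph{Step 3: rigidity.} Let $\cG(u,h)=-E$. Then $h$ is optimal for $u$, so $\Delta h-\tau h=\lambda u+\text{const}$ and $h\in C^1$. By \eqref{eq:equality}, $\nabla n=0$ on the open set $\{r>0\}$. Near each point of this set, $h$ is thus a function of $x\cdot n$ alone.

Let $\nabla h(\bar x)\ne0$. The set of points of the hyperplane $\bar x+n(\bar x)^\perp$ at which $\nabla h=\nabla h(\bar x)$ is closed and relatively open, so it is the whole hyperplane. Two such hyperplanes must be parallel, since otherwise they would meet. Hence $h$, and then $u$, depends only on $x\cdot\nu$ for a fixed unit vector $\nu$.

By \eqref{eq:equality} and Proposition \ref{prop:cal}, the continuous curve $(h',u)$ satisfies \eqref{eq:motion} almost everywhere and lies in $\mathcal C\cup\{r_0<|h'|\le r_1,\ |u|=1\}$. If it met the second set, it would remain in it in one of the two directions, with $|h'|$ growing at rate at least $\sqrt{2E}$. This is impossible. So $(u,h)$ is a translate of $(u_*,h_*)$, up to a constant in $h$. It is $L\Z^d$-periodic if and only if $L\nu\in P\Z^d$. This gives assertion (1).

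\emph{Step 4: the range of parameters.} Now let $\tau$ and $\lambda$ be given with $\tau\le c(1+\lambda^2)$, which is \eqref{eq:thin}. Put $E:=-e_1(\tau,\lambda)\ge0$. If $\lambda\ge1$ and $c\le\frac18$, then $\tau\le\lambda^2/4$, and $u=\cos(\lambda x/2)$ in \eqref{eq:reduced} gives $E\ge\lambda^2/16-\max W$. So $1+\lambda^2\lesssim1+E$ in all cases, and \eqref{eq:eps} holds if $c$ is small.

If $E>0$, the previous steps apply with some $\lambda'$ for which $e_1(\tau,\lambda')=-E$. By concavity in $\lambda^2$, $e_1$ is strictly decreasing where it is negative. Hence $\lambda'=\lambda$. If $E=0$, we apply the previous steps to an arbitrary $E'>0$. The resulting $\lambda'$ exceeds $\lambda$, so $e_d(\tau,\lambda)\ge-E'$. Hence $e_d(\tau,\lambda)=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
For sharp interfaces no smallness is needed. Let $0<2E<\lambda^2$, define $r_*$ by $f'(r_*)=\lambda$, and put $J:=k(r_*)$ and $\hat r:=\min\{r,r_*\}$. Choose $\Phi=s(\lambda\hat r-f(\hat r))$ and $Y=Y(r)$ with $Y(0)=0$, $Y'=y'(\hat r)$. Then $F=sf'(\hat r)$, $|\Phi_s|\le J$, $Q_1=0$ and $Q_2>0$. So $I\ge2W(u)+|\nabla u|^2-2J|\nabla u|$, and
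\[
\fint\Big(J|\nabla u|+\frac\tau2|\nabla h|^2+\frac12|\Delta h|^2-\lambda u\Delta h\Big)\ge-E .
\]
By mollification this extends to $u\in BV$. Equality holds for the stripes with $u=\pm1$ and $h''=uf'(|h'|)$ that jump where $|h'|=r_*$. Every $J\in(0,\lambda^2/(2\sqrt\tau))$ arises in this way. After eliminating $h$, this is the periodic lower bound of \cite{Re} for the Yukawa energy, without the restriction $d\le7$.
\end{remark}

\section{Proof of the scaling laws}\label{sec:scaling}

\subsection{The threshold}
In this subsection $W$ need not be even.

\begin{proposition}\label{prop:glue}
Let $e_d(\tau,\lambda)<0$, $\tau_j\to\tau$ and $L_j\to\infty$. Then the minimal energies $g_j$ for the parameters $(\tau_j,L_j)$ satisfy $\limsup_jg_j(\lambda)<0$.
\end{proposition}

\begin{proof}
Fix a periodic pair with $\cG(u,h)<0$. Use it on $(0,L_j/4)^d$ and cut it off to $(1,0)$ in a layer of unit width. Outside, let $h=0$ and $u=1$, except for a slab in $\{L_j/3<x_1<L_j-1\}$ where $u=-1$, bounded by two transition layers of unit width. Choose the width of the slab so that $u$ has mean zero, and subtract the mean of $h$. The layers contribute a vanishing amount to the mean energy, which therefore tends to $4^{-d}\cG(u,h)$.
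\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
Corollary \ref{cor:lc} gives $\Lambda_c=\kappa^{1/2}\lambda_c$. For $\lambda^2\le(1-\eta)\lambda_c^2$, concavity gives $\eta g(0)\le g(\lambda)\le g(0)$. The bound $g\ge-\lambda^2/2$ was noted after \eqref{eq:reduced}.

It remains to prove the last upper bound. Since $g(\lambda)/\lambda^2$ is non-increasing, we may assume $\lambda^2=(1+\eta)\lambda_c^2$. Suppose that $g(\lambda)/\lambda^2\to0$ along a sequence of parameters $(\tau,L)$. After passing to a subsequence, one of the following cases occurs. Each leads to a contradiction.

\begin{enumerate}
\item \emph{$\tau_L\to\infty$.} Let $\xi$ be the largest element of $\frac{2\pi}L\N$ with $\tau+\xi^2\le(1+\frac\eta2)\tau_L$. By maximality, $4\xi^2\ge\frac\eta2\tau_L$. Testing with $u=\cos(\xi x_1)$ gives
\[
g(\lambda)\le\max W-\frac{\xi^2}{4(\tau+\xi^2)}\big(\lambda^2-\tau-\xi^2\big).
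\]
As $\lambda^2\ge(1+\eta)\tau_L\to\infty$, we get $\limsup g(\lambda)/\lambda^2\le-c\eta^2$.

\item \emph{$\tau_L$ and $\tau L^2$ are bounded.} Then $\lambda_c^2/g(0)$ is bounded by Corollary \ref{cor:lc}. Concavity gives $g(\lambda)\le-\eta g(0)$.

\item \emph{$\tau L^2\to\infty$ and $\tau\to\tau_\infty\in(0,\infty)$.} Let $\lambda_\infty^2$ be the infimum of $2\cM/\cN$ at $\tau_\infty$ over all non-constant periodic $u$. It is positive by Proposition \ref{prop:interpol}. Comparing the Fourier multipliers gives $\lambda_c^2\ge\min\{1,\tau/\tau_\infty\}\lambda_\infty^2$. So eventually $\lambda\ge\lambda':=(1+\frac\eta2)^{1/2}\lambda_\infty$. Since $e_d(\tau_\infty,\lambda')<0$, Proposition \ref{prop:glue} gives $\limsup g(\lambda)<0$. But $\lambda$ is bounded.

\item \emph{$\tau L^2\to\infty$ and $\tau\to0$.} Here $\lambda^2\lesssim\sqrt\tau$. By Proposition \ref{prop:interpol}, eventually $\lambda^2\ge(\lambda')^2:=(1+\frac\eta2)c_0\sqrt\tau$. Choose a Lipschitz transition $U$ from $1$ to $-1$ with compactly supported derivative, and $\zeta\in C_c^1(\R)$, such that
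\[
\int_\R\Big(W(U)+\frac12|U'|^2\Big)+\Big(1+\frac\eta2\Big)c_0\Big(\frac12\int_\R(\zeta^2+|\zeta'|^2)-2\zeta(0)\Big)<0 .
\]
This is possible because the first integral has infimum $c_0$, and the last bracket equals $-1$ for $\zeta=e^{-|x|}$. We translate $U$ so that $\int(U+\operatorname{sign})=0$.

As $\tau\to0$, the total energy of the wall $u=U$, $h'=\lambda'\tau^{-1/2}\zeta(\sqrt\tau\,\cdot)$ at coupling $\lambda'$ tends to the negative number above. We place this wall and its mirror image alternately at equal distances, an even number of times and with disjoint supports. There is room for a fixed multiple of $\sqrt\tau L$ walls. Hence $\limsup g(\lambda)/\sqrt\tau<0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The neighbourhood of the critical coupling}
We first treat the problem without finite size effects.

\begin{proposition}\label{prop:bulk}
Let $W$ be even and $\tau\le c$. There is $\lambda_*$, independent of $d$, with $\lambda_*^2=c_0\sqrt\tau\,(1+O(\tau^{1/3}))$, such that $e_d=0$ if and only if $\lambda\le\lambda_*$. If $z:=-e_d/\sqrt\tau\in(0,1]$, then $\eta_*:=\lambda^2/\lambda_*^2-1$ and the period $P$ satisfy
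\begin{equation}\label{eq:bulk}
P\sim\tau^{-1/2}\ln(2/z),\qquad\eta_*\sim z\ln(2/z).
\end{equation}
\end{proposition}

\begin{proof}
Let $E=z\sqrt\tau$ with $z\in(0,1]$, and let $\eps=\tau^{1/3}$. At $r=\tau^{-1/4}$ we have $f'\sim\tau^{1/4}$ and $k\sim1\sim S(f')$. Hence $r_0\sim\bar r\sim\tau^{-1/4}$ and $\lambda^2\sim\sqrt\tau$. By \eqref{eq:period} and \eqref{eq:sizes},
\[
P=4\tau^{-1/2}\Big(\operatorname{arsinh}\big(r_0\sqrt{\tau/(2E)}\big)+O(\eps)\Big)\sim\tau^{-1/2}\ln(2/z).
\]
Moreover $\cM(u_*)=\frac4P\int_0^1(W/a+a/2)\sim1/P$, since $2W\le a^2$. As $EP\lesssim1$, we get $\frac{\lambda^2}2\cN(u_*)=\cM(u_*)+E\sim1/P$.

By \eqref{eq:reduced}, $E$ is a convex function of $\lambda^2$ with subgradient $\frac12\cN(u_*)\sim1/\ln(2/z)$. Let $\lambda_*$ be the limit of $\lambda$ as $E\to0$. Integration gives $\lambda^2-\lambda_*^2\sim\sqrt\tau\,z\ln(2/z)$, which proves \eqref{eq:bulk}.

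Finally, $\lambda=(1+O(\eps))f'(r_0)$ and $k(r_0)=(1+O(\eps))S(\lambda)$. Also
\[
0\le S(\lambda)-\frac{c_0}2\le\lambda^2\int_0^1\frac1{\rho_\lambda}\lesssim\eps .
\]
Since $f'(r_0)^2/k(r_0)\to2\sqrt\tau$ as $E\to0$, the formula for $\lambda_*$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
Note that $1/L=b^{1/2}$ and $\sqrt\tau L=(\sigma/\kappa)^{1/2}$. For $\lambda^2=(1+\eta)\lambda_c^2$ put $\varphi(\eta):=-g(\lambda)/\eta$. We must show that $\varphi\sim1/L$ for $\eta<0$, and that $\varphi\sim1/L+\sqrt\tau/\ln(2+1/\eta)$ for $\eta>0$.

By concavity, $\varphi$ is non-decreasing on $[-1,\infty)\setminus\{0\}$. The Lipschitz bound on $g$ and Corollary \ref{cor:lc} give
\begin{equation}\label{eq:phi}
1/L\sim g(0)=\varphi(-1)\le\varphi\le\lambda_c^2/2\sim1/L+\sqrt\tau .
\end{equation}
If $\sqrt\tau L$ is bounded by a constant, all assertions follow from \eqref{eq:phi}. So let $\sqrt\tau L$ be large.

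By \eqref{eq:bulk} there is $z_1\in(0,1)$ with $\ln(2/z_1)\sim\sqrt\tau L$ such that $P\le L$ for all $z\in[z_1,1]$. For these $z$, Theorem \ref{th:stripes}(2) gives $-g\sim z\sqrt\tau$. Let $\eta_1\sim z_1\ln(2/z_1)$ be the value of $\eta_*$ at $z=z_1$. Since $g\ge e_d$, and $g<0$ at $z=z_1$,
\[
\lambda_*^2\le\lambda_c^2\le(1+\eta_1)\lambda_*^2,\qquad\eta_1\lesssim e^{-c\sqrt\tau L}.
\]
Together with Proposition \ref{prop:bulk}, this proves \eqref{eq:Lc}.

Now consider the interval of those $\lambda$ for which $\eta_*\ge2\eta_1$ and $z\le1$. It is not empty, because $\eta_1$ is small. On it $\eta\sim\eta_*$, so \eqref{eq:bulk} gives
\[
\varphi(\eta)\sim\frac{\sqrt\tau}{\ln(2/z)}\sim\frac{\sqrt\tau}{\ln(2+1/\eta)} .
\]
At the left endpoint this quantity is of order $1/L$. At the right endpoint $\eta\sim1$, and it is of order $\sqrt\tau$. By monotonicity and \eqref{eq:phi}, $\varphi\sim1/L$ to the left of the interval and $\varphi\sim\sqrt\tau$ to the right of it. This is the assertion.
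\end{proof}

\section{Non-optimality of stripes for thick interfaces}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
We have $\tau=1$ and $\lambda^2=5$. With a large constant $M$, let
\[
W(s):=\tfrac12(1-|s|)^2+M\big(\tfrac12-|s|\big)_+ .
\]

\emph{Two dimensions.} Let $u=1-\frac14v_L$, where $v_L$ is the $L\Z^2$-periodization of $e^{-|x|^2/2}$. For large $L$ we have $\frac12\le u\le1$. By Plancherel's theorem, as $L\to\infty$,
\[
L^2\big(2\cM(u)-5\cN(u)\big)\to\frac\pi{16}\Big(2-5\int_0^\infty\frac{s\,e^{-s}}{1+s}\,ds\Big).
\]
The integral equals $1-e\int_1^\infty s^{-1}e^{-s}ds=0.4036\ldots>\frac25$. Hence $e_d\le e_2<0$ for $d\ge2$.

\emph{One dimension.} All integrals are taken over one period. Let first $v\ge0$, $v\not\equiv0$, be periodic and in $W^{1,2}_{\rm loc}$. The periodic solution of $\phi+\phi'=v$ is positive, and
\[
L\cN(v)=\int|\phi'|^2,\qquad\int(v^2+|v'|^2)=\int(\phi^2+2|\phi'|^2+|\phi''|^2).
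\]
The standard identity $\int\phi''|\phi'|^2/\phi=\frac13\int|\phi'|^4/\phi^2$ gives
\[
0\le\int\Big(\phi''-\frac{2|\phi'|^2}{3\phi}+\phi\Big)^2=\int\Big(|\phi''|^2+\phi^2-\frac{10}3|\phi'|^2\Big).
\]
Therefore
\begin{equation}\label{eq:cone}
\int(v^2+|v'|^2)\ge\frac{16}3L\cN(v).
\end{equation}

Now let $u$ be periodic with $|u|\le1$, and let $K\ge0$ be the number of its passages between $-\frac14$ and $\frac14$ in one period. Choose one zero of $u$ in each passage. These zeros cut the circle into intervals $I_j$, and on each of them $\varsigma_ju\ge-\frac14$ for some sign $\varsigma_j$. If $K=0$, one sign serves for the whole circle. Set $v:=1-\varsigma_ju$ on $I_j$. Then $v\ge0$ is continuous, $|v'|=|u'|$, and
\[
2W(u)\ge v^2+(M/2-2)\mathbf 1_{\{|u|\le1/4\}} .
\]
Let $z_u$ be the periodic solution of $z'+z=u'$, and define $z_v$ likewise. Then $L\cN(u)=\int z_u^2$, $L\cN(v)=\int z_v^2$ and $|z_u|,|z_v|\le2$. On $I_j$, the function $z_u+\varsigma_jz_v$ solves $z'+z=0$. Hence $L\cN(u)\le L\cN(v)+16K$. By \eqref{eq:cone} and Young's inequality,
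\begin{align*}
L\big(2\cM(u)-5\cN(u)\big)&\ge\int_{\{|u|\le1/4\}}\Big(\frac M2-2+\frac{|u'|^2}{16}\Big)-80K\\
&\ge\Big(\frac14\sqrt{M/2-2}-80\Big)K .
\end{align*}
For large $M$ this is non-negative, so $e_1=0$.

Thus every one-dimensional configuration has non-negative energy, while $\min_\cA\cF<0$ for $d\ge2$ and small $b$ by Proposition \ref{prop:glue}.
\end{proof}

\end{document}
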